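\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\UC}{{\rm UC}}
\newcommand{\Bir}{{\rm Bir}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\Mov}{\overline{\mathcal M}}
\newcommand{\Me}{{\mathcal M}^e}
\newcommand{\dto}{\dashrightarrow}

\title[Calabi-Yau hypersurfaces and free products]{Birational automorphism groups of Calabi-Yau hypersurfaces in Fano manifolds via free products}
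\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a very general anticanonical hypersurface, of dimension at least three, in a Fano manifold $V$ with $-K_V$ very ample. We show that $\Aut(X)$ is trivial, and that a decomposition of $V$ as a direct product gives a decomposition of $\Bir(X)$ as a free product. We then compute $\Bir(X)$, with explicit fundamental domains for the effective and movable cones, for every toric $V$ and for every $V$ of pseudo-index at least two. For $V=(\bbP^1)^{n+1}$ this is the theorem of Cantat and Oguiso on Wehler varieties.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wehler varieties}
Let $\UC(r)$ be the \textbf{universal Coxeter group} of rank $r$, the free product of $r$ groups of order $2$. A \textbf{Wehler variety} is a smooth hypersurface $X\subset(\bbP^1)^{n+1}$ of multi-degree $(2,\ldots,2)$. Each factor $\bbP^1$ determines a birational involution of $X$. Cantat and Oguiso \cite{CO} proved three facts about a very general $X$ of dimension $n\geq3$: the group $\Aut(X)$ is trivial; the involutions identify $\Bir(X)$ with $\UC(n+1)$; and the nef cone is a fundamental domain for $\Bir(X)$ on the movable effective cone. Our purpose is to replace $(\bbP^1)^{n+1}$ by much more general Fano manifolds, while keeping an exact description of the group.

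\subsection{Anticanonical hypersurfaces}\label{par:introG}
Let $V$ be a complex Fano manifold of dimension $d\geq1$ such that $A=-K_V$ is very ample. Put $P=|A|$. The \textbf{generic anticanonical divisor} $X_\eta$ is a variety over the function field $\C(P)$, and we define
\[
G(V):=\Bir\bigl(X_\eta/\C(P)\bigr).
\]
We shall see that
\begin{itemize}
\item $G(\bbP^1)=\Z/2\Z$, and $G(V)$ is trivial for any other $V$ of Picard number~$1$;
\item $G(V)=\Z^{9-\delta}\rtimes\Z/2\Z$ for a del Pezzo surface of degree $3\leq\delta\leq8$;
\item for $d\geq3$, $G(V)=\Bir(X)$ where $X\in P$ is very general.
\end{itemize}
Here and below, $\Z/2\Z$ acts on $\Z^m$ by $-1$.

\subsection{The cone conjecture}
\subsubsection{Cones}
For a projective manifold $M$, let $\NS(M)$ be the real N\'eron-Severi space. It contains the open cone $\cB(M)$ of big classes, the \textbf{effective cone} $\cB^e(M)$, the closed \textbf{movable cone} $\Mov(M)$, and the cone $\Me(M)=\Mov(M)\cap\cB^e(M)$. A Fano manifold is a Mori dream space \cite{BCHM,HK}; in particular $\cB^e(V)$ and $\Mov(V)$ are rational polyhedral. When $d\geq4$, a smooth $X\in P$ is a Calabi-Yau manifold, and we identify $\NS(X)$ with $\NS(V)$ by the Lefschetz theorem.

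A \textbf{fundamental domain} for a group acting on a cone is a subcone whose translates cover the cone and have disjoint interiors. The movable cone conjecture of Morrison and Kawamata asks for a rational polyhedral fundamental domain for $\Bir(X)$ on $\Me(X)$ \cite{Ka2}. See \cite{GLSW} for its analogue on $\cB^e(X)$.

\subsubsection{Earlier work}
The theorem of \cite{CO} was extended to certain complete intersections in products of projective spaces by Oguiso \cite{Og}, Y\'a\~nez \cite{Ya}, and Hoff, Stenger and Y\'a\~nez \cite{HSY}. Up to finite groups, $\Bir(X)$ is then a universal Coxeter group or a free group. Wang \cite{Wa} proved the movable cone conjecture for $X$ when all extremal contractions of $V$ are of fibre type.

For toric $V$, Artebani, Laface and Ugaglia \cite{ALU} found two configurations of vertices which force $\Bir(X)$ to be infinite. They checked for $d\in\{3,4\}$ that $X$ is a Mori dream space in all other cases, and proved the cone conjecture for $V=\bbP^1\times\bbP_{\bbP^{d-2}}(\mathcal O\oplus\mathcal O(i))$. Very recently, Xu \cite{Xu} deduced the cone conjecture for rationally connected klt Calabi-Yau pairs from the existence of good minimal models. That result does not identify the group, and we use neither it nor abundance.

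\subsection{Products of Fano manifolds}
The first theorem shows that the free product in \cite{CO} has nothing to do with the special geometry of $\bbP^1$.

\begin{theorem}\label{main1}
Let $V_1,\ldots,V_k$, $k\geq1$, be Fano manifolds with very ample anticanonical bundles. Assume that $V=V_1\times\cdots\times V_k$ has dimension at least $4$, and let $X\in|-K_V|$ be very general. Then:
\begin{enumerate}
\item $\Aut(X)=\{\Id_X\}$;
\item $\Bir(X)\simeq G(V_1)*\cdots*G(V_k)$;
\item $g_*\cB(V)\cap\cB(V)=\emptyset$ for every $g\neq\Id_X$ in $\Bir(X)$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the contractions of the factors. For instance, the very general Calabi-Yau threefold in a product of two cubic surfaces has $\Bir(X)\simeq(\Z^6\rtimes\Z/2\Z)*(\Z^6\rtimes\Z/2\Z)$.

\subsection{Toric Fano manifolds}
Let $V$ be a toric Fano manifold; then $-K_V$ is automatically very ample. The \textbf{vertices} of $V$ are the primitive generators of the rays of its fan. A \textbf{polygon} of $V$ is the set of all vertices in a two-dimensional linear subspace, provided that they generate this plane as a convex cone. Let
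\begin{itemize}
\item $r_5$ and $r_6$ be the numbers of polygons with five and six vertices;
\item $r_4$ be the number of polygons of the form $\{x,\,y,\,x+y,\,-x-y\}$;
\item $r_2$ be the number of pairs $\{z,-z\}$ of vertices which lie in no polygon with five or six vertices.
\end{itemize}

\begin{theorem}\label{main2}
Let $V$ be any toric Fano manifold of dimension at least $4$, and let $X\in|-K_V|$ be very general. Then:
\begin{enumerate}
\item $\Aut(X)$ is trivial and
\[
\Bir(X)\simeq\UC(r_2+r_4)*(\Z^2\rtimes\Z/2\Z)^{*r_5}*(\Z^3\rtimes\Z/2\Z)^{*r_6};
\]
\item $\cB^e(V)$ is a fundamental domain for $\Bir(X)$ on $\cB^e(X)$;
\item $\Mov(X)\cap\cB^e(V)$ is a rational polyhedral fundamental domain for $\Bir(X)$ on $\Me(X)$;
\item $X$ is a Mori dream space if and only if $\Bir(X)$ is finite, if and only if $r_2\leq1$ and $r_4=r_5=r_6=0$.
\end{enumerate}
\end{theorem}

For $V=(\bbP^1)^{n+1}$ we have $r_2=n+1$ and $r_4=r_5=r_6=0$, and $\cB^e(V)$ is the nef cone. So we recover the three facts of \cite{CO}. Assertion (4) extends the dichotomy of \cite{ALU} to all dimensions.

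\subsection{Universal Coxeter groups}
A \textbf{line} of $V$ is a curve of anticanonical degree $1$. A prime divisor is \textbf{fixed} if its class is not in $\Mov(V)$. A \textbf{fibration} is a dominant rational map $V\dto T$ which restricts to a smooth projective morphism between dense open subsets, with connected fibres of positive dimension. We identify fibrations with the same general fibres. If these are curves, we speak of a \textbf{conic fibration}.

\begin{theorem}\label{main3}
Let $V$ be a Fano manifold of dimension at least $4$ with $-K_V$ very ample. Assume that no fixed prime divisor of $V$ is covered by lines. Then $V$ has a finite number $r$ of conic fibrations. For $X\in|-K_V|$ very general, $\Bir(X)\simeq\UC(r)$, and $\cB^e(V)$ and $\Mov(V)$ are fundamental domains for $\Bir(X)$ on $\cB^e(X)$ and $\Me(X)$ respectively.
\end{theorem}

The hypothesis on lines holds if all extremal contractions are of fibre type, as in \cite{Wa}. It also holds for every $V$ of pseudo-index at least $2$.

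\begin{remark}
Neither very ampleness nor genericity can be omitted from Theorem \ref{main1}. If $V_1$ is a del Pezzo surface of degree $2$, its Geiser involution preserves every $X$. If the equation of a Wehler variety involves only the squares of the coordinates, its $n+1$ involutions are regular and commute. On the other hand, we do not compute $G(V)$ for every $V$ (see \S\ref{par:question}), and we make no claim on the cone conjecture for arbitrary products.
\end{remark}

\section{The universal anticanonical divisor}

This section sets up the action of $G(V)$ on divisor classes, and proves Assertions (1) and (3) of Theorem \ref{main1}. We keep the notation of \S\ref{par:introG}.

\subsection{The height}\label{par:height}
Write $P=\bbP^N$, so that $N\geq2$, and embed $V$ in the dual space $P^\vee$. Let
\[
\cX=\cX_V=\{(x,H)\in V\times P\mid x\in H\},
\]
with projections $q\colon\cX\to V$ and $\pi\colon\cX\to P$. The map $q$ is a $\bbP^{N-1}$-bundle. If $\xi$ is the class of $\pi^*\mathcal O(1)$, then
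\[
\NS(\cX)=\NS(V)\oplus\R\xi,\qquad K_\cX=-N\xi.
\]
The \textbf{height} of a class $D+s\xi$, with $D\in\NS(V)$, is the number $s$.

The elements of $G(V)$ are the birational transformations of $\cX$ over $P$. As $K_\cX$ is $\pi$-trivial, they are isomorphisms in codimension one \cite[Corollary 3.54]{KM}. So $g\in G(V)$ induces a linear map $g_*$ of $\NS(\cX)$ which fixes $\xi$. We write $D\mapsto g\cdot D$ for the induced action on $\NS(V)=\NS(\cX)/\R\xi$. It preserves the open convex cone $\cB_\eta\supset\cB(V)$ of classes which are big on $X_\eta$.

\begin{lemma}\label{lem:facet}
Let $g\in G(V)$ and $D\in\NS(V)$.
\begin{enumerate}
\item A pseudo-effective class of $\cX$ has height $\geq0$. If its height is $0$, it lies in $\cB^e(V)$.
\item If $g\neq\Id$, then $g\cdot\cB(V)\cap\cB(V)=\emptyset$.
\item Assume that $g\cdot D\in\cB^e(V)$ and $D\notin\cB^e(V)$, or that $D$ is rational, $g\cdot D\in\cB(V)$ and $D\notin\cB(V)$. Then $g_*(D+s\xi)$ has height $<s$.
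\end{enumerate}
\end{lemma}

\begin{proof}
For (1), intersect with the lines in the fibres of $q$, and note that $q^*D$ is pseudo-effective only if $D$ is.

If the open cones in (2) meet, then $g_*D=D'+s\xi$ for some rational $D,D'\in\cB(V)$, and $s\geq0$. If $s$ were positive, $D'+s\xi$ would be big on $\cX$, whereas $D$ is not. So $s=0$. The Iitaka fibration of both $D$ and $D'$ is $q$. Hence $g$ maps a general fibre $q^{-1}(x)$ to a fibre $q^{-1}(x')$. These fibres have the same image in $P$, so $x=x'$ and $g=\Id$.

In (3), let $s'$ be the new height and $D'=g\cdot D$. The class $D+(s-s')\xi=g_*^{-1}D'$ is effective, so $s'\leq s$. If $s'=s$, then $D\in\cB^e(V)$; in the second case $D$ also has the same Iitaka dimension as $D'$, so it is big. Both conclusions are excluded.
\end{proof}

If $V$ has Picard number $1$ and $d\geq2$, then $\cB_\eta=\cB(V)$, so $G(V)$ is trivial. In general, we say that $V$ is \textbf{tiling} if $\cB_\eta\subset G(V)\cdot\cB^e(V)$.

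\subsection{Curves and surfaces}\label{par:low}
\subsubsection{Conics}
If $d=1$, then $\pi$ is a double cover. The group $G(V)=\Z/2\Z$ acts by $-1$ on $\NS(V)$, so $V$ is tiling.

\subsubsection{Del Pezzo surfaces}
Let $V$ be a surface of degree $\delta$ which contains a $(-1)$-curve $E$. Then $X_\eta$ has genus one, and $E$ cuts a rational point on it. Outside a subset of codimension $2$ in $P$, the fibres of $\pi$ are integral, and the singular ones are nodal. Thus $\Pic(X_\eta)=\Pic(V)$. Nodal fibres do occur, so the $j$-invariant is not constant.

The rational points of $X_\eta$ therefore correspond to the integral classes $D$ with $A\cdot D=1$. The group $G(V)=\Z^{9-\delta}\rtimes\Z/2\Z$ consists of all translations and central symmetries of this affine lattice. Consider the slice of $\cB^e(V)$ by the hyperplane $A\cdot D=1$.
\begin{itemize}
\item For $\delta=7$, its vertices are the three $(-1)$-curves, which form a basis of $\Pic(V)$. It is a unimodular triangle.
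\item For $\delta=6$, its vertices are $E_i$ and $E_i+\alpha$, $1\leq i\leq3$, where $\alpha=h-E_1-E_2-E_3$ in the usual notation. As $(E_1,E_2,E_3,\alpha)$ is a basis, it is a prism of height one over a unimodular triangle.
\end{itemize}
In both cases the slice and a centrally symmetric copy fill a fundamental parallelepiped of the lattice. So these two surfaces are tiling.

\subsubsection{The surface $\mathbb F_1$}\label{par:F1}
Let $f$ be the class of a ruling of $V=\mathbb F_1$, and let $\ell=E+f$. Let $j\in G(V)$ be the involution of $X_\eta$ which fixes the point $E$. Then $j_*E=E$ and $j_*f=4E-f+c\xi$, where $c>0$ by Lemma \ref{lem:facet}(1). Hence $j_*$ changes the sign of $D\cdot\ell$, and adds $c\,(D\cdot\ell)$ to the height of $D+s\xi$.

\begin{remark}\label{rem:field}
So far we have only used that $P$ is a very ample linear subsystem of $|A|$. The ground field may be any field of characteristic $0$, provided that, for the surfaces of \S\ref{par:low}, all divisor classes are defined over it.
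\end{remark}

\subsection{Very general members}

\begin{proposition}\label{pro:generic}
If $d\geq3$ and $X\in P$ is very general, there is an isomorphism $\Bir(X)\simeq G(V)$ compatible with the actions on $\NS(X)=\NS(V)$, and $\cB(X)=\cB_\eta$.
\end{proposition}

\begin{proof}
Choose a countable algebraically closed field $k_0\subset\C$ over which $V$ and its divisor classes are defined. A very general $X$ is obtained from the geometric generic fibre $\overline X$ of $\pi$ by a $k_0$-isomorphism $\overline{\C(P)}\simeq\C$. We have $\NS(\overline X)=\NS(V)$, by the Noether-Lefschetz theorem when $d=3$, and the Galois group of $\C(P)$ acts trivially on this space. So it suffices to show that the kernel $\Gamma_0$ of the action of $\Bir(\overline X)$ on $\NS(V)$ is trivial: every element of $\Bir(\overline X)$ is then Galois invariant.

The elements of $\Gamma_0$ preserve an ample class and $\overline X$ has no vector field. So $\Gamma_0$ is a finite group of automorphisms. Let $P'\to P$ be the finite normal Galois cover defined by the kernel of the Galois action on $\Gamma_0$. Remove a subset of codimension $2$ from $P$, so that $P'$ and the ramification divisor are smooth, and the fibres of $\cX'=\cX\times_PP'$ are integral with at most one node. The singularities of $\cX'$ have local equations $x_1^2+\cdots+x_d^2=t^m$, so they are terminal. By \cite[Corollary 3.54]{KM}, each $g\in\Gamma_0$ is an isomorphism in codimension one of $\cX'$. It preserves the relatively ample class $A$ up to a pull-back from $P'$, so it is an automorphism.

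Let $\sigma$ be in the inertia group of a prime divisor $B\subset P'$. Then $g^{-1}g^\sigma$ is an automorphism of finite order over $P'$ which is the identity on the fibres over $B$. At a smooth point of such a fibre its differential is unipotent, hence trivial. Thus $g^\sigma=g$ for all $g$, and $\sigma=1$. By purity and the simple connectedness of $P$, we get $P'=P$. So $\Gamma_0\subset G(V)$, and $\Gamma_0$ is trivial by Lemma \ref{lem:facet}(2).
\end{proof}

\begin{proof}[Proof of Assertions (1) and (3) of Theorem \ref{main1}]
Assertion (3) is now Lemma \ref{lem:facet}(2). By a theorem of Koll\'ar, $X$ and $V$ have the same ample cone when $d\geq4$ (see \cite[Theorem 3.1]{CO}). An automorphism of $X$ therefore maps $A$ into $\cB(V)$, and (1) follows from (3).
\end{proof}

\subsection{Restriction of birational contractions}
A \textbf{birational contraction} is a birational map of normal projective varieties whose inverse contracts no divisor.

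\begin{lemma}\label{lem:restrict}
Let $\varphi\colon W\dto W'$ be a birational contraction, with $W$ smooth and $W'$ $\Q$-factorial. Let $M$ be a free linear system on $W$ whose strict transform has a base locus of codimension $\geq c+2$. Assume that the intersection $Y$ of $c$ general members of $M$ is irreducible, and let $Y'$ be the normalization of its strict transform. Then $Y\dto Y'$ is a birational contraction, and it maps $L|_Y$ to $(\varphi_*L)|_{Y'}$ for every $\R$-divisor class $L$. In particular, if $L|_Y$ is big, so is $(\varphi_*L)|_{Y'}$.
\end{lemma}

\begin{proof}
The map $\varphi^{-1}$ is an open immersion outside a closed subset of codimension $\geq2$. The intersection of this subset with $c$ general members has dimension $\leq\dim W-c-2$, both inside and outside the base locus. So $Y'$ is identified with an open subset of $Y$ outside codimension $2$, compatibly with the two classes.
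\end{proof}

\section{Fibrations and free products}

We attach subgroups of $G(V)$ to the fibrations of $V$, and give a criterion for these subgroups to form a free product.

\subsection{Caps}\label{par:caps}
Let $V\dto T$ be a fibration. Its generic fibre $F$ is a Fano manifold over $\C(T)$, on which $P$ cuts a very ample system $P_F\subset|-K_F|$. Define $\cX_F$ and $G(F)$ with this system (Remark \ref{rem:field}). The generic fibre of $\cX\dto T$ is the pull-back of $\cX_F$ by the linear projection $P\dto P_F$, outside a subset of codimension $\dim P_F\geq2$. Hence $G(F)$ is a subgroup of $G(V)$, and the map
\begin{equation}\label{eq:res}
\NS(\cX)\to\NS(\cX_F),\qquad D+s\xi\mapsto D|_F+s\xi,
\end{equation}
is $G(F)$-equivariant. It preserves the height. If $D$ is big on $X_\eta$, then $D|_F$ is big on the generic member of $P_F$.

A \textbf{cap} is a pair $(\Gamma,Q)$, with $\Gamma\subset G(V)$ and $Q\subset\NS(V)$, of one of two kinds:
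\begin{itemize}
\item $\Gamma=G(F)$ and $Q=\{D\mid D|_F\text{ is not big}\}$, for some fibration;
\item $\Gamma=\langle j\rangle$ and $Q=\{D\mid D\cdot\ell\leq0\}$, for a fibration with $F\simeq\mathbb F_1$.
\end{itemize}
The complement of $Q$ is an open convex cone which contains $\cB(V)$. By Lemma \ref{lem:facet}(2) and \S\ref{par:F1}, every non-trivial element of $\Gamma$ maps this complement into $Q$.

\subsection{A combination theorem}
The next proof combines Klein's ping-pong argument with a descent modelled on \cite[\S4]{CO}.

\begin{proposition}\label{pro:comb}
Let $(\Gamma_i,Q_i)$, $1\leq i\leq r$, be caps such that
\begin{equation}\label{eq:H}
\text{each point of }\ \partial\cB^e(V)\cap\cB_\eta\ \text{ lies in exactly one }Q_i.
\end{equation}
\begin{enumerate}
\item The morphism $\Gamma=\Gamma_1*\cdots*\Gamma_r\to G(V)$ is injective.
\item Assume that $d\geq4$ and that the fibre of each cap of the first kind is tiling. Then $\Gamma=G(V)$. For very general $X$, the cones $\cB^e(V)$ and $\Mov(X)\cap\cB^e(V)$ are fundamental domains on $\cB^e(X)$ and $\Me(X)$.
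\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Assertion (1)]
For $D\in\cB_\eta\setminus\cB(V)$, let $p(D)$ be the point where the segment $[A,D]$ meets $\partial\cB^e(V)$. It lies in a unique $Q_{i(D)}$, and the function $i(D)$ is locally constant.

Let $D\in Q_i\cap\cB_\eta$; we claim that $i(D)=i$. Let $F$ be the fibre of this cap, and let $t_0\geq0$ be maximal with $D+t_0A\in Q_i$. The restriction of $D+t_0A$ to $F$ is effective; for a cap of the second kind it is a positive multiple of $E$. So $D+t_0A+M$ is effective for some effective $M$ with $M|_F=0$. The broken line from $D$ to $D+t_0A$ to $D+t_0A+M$ stays in $Q_i\cap\cB_\eta$, and ends on $\partial\cB^e(V)$. This proves the claim.

Thus the sets $Q_i\cap\cB_\eta$ are pairwise disjoint. By induction on the length, a non-empty reduced word whose leftmost letter is in $\Gamma_i$ maps $A$ into $Q_i$. So it does not fix $A$.
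\end{proof}

\begin{proof}[Proof of Assertion (2)]
Let $D\in\cB_\eta$. For $s$ large, $D+s\xi$ is a finite sum $\sum\lambda_aL_a$, with $\lambda_a>0$ and $L_a$ integral and effective. The heights in its $\Gamma$-orbit belong to the closed discrete set $\sum\lambda_a\Z_{\geq0}$. Replace $D+s\xi$ by an element of minimal height in this orbit.

Suppose that $D\notin\cB^e(V)$. Then $p(D)\in Q_{i(D)}$ lies strictly between $A$ and $D$. So $D|_F$ is not effective if this cap is of the first kind, and $D\cdot\ell<0$ otherwise. In the first case the tiling property and Lemma \ref{lem:facet}(3) give an element of $\Gamma_{i(D)}$ which lowers the height. In the second case $j$ does so. This is a contradiction, and therefore $\cB_\eta\subset\Gamma\cdot\cB^e(V)$.

The group $G(V)$ is countable, since it acts faithfully on $\Pic(V)$. So for $g\in G(V)$ the open set $g\cdot\cB(V)$ meets $\gamma\cdot\cB(V)$ for some $\gamma\in\Gamma$. Lemma \ref{lem:facet}(2) gives $g=\gamma$.

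We now use \cite[Proposition 4.1]{Lo}. Let a group of integral linear maps preserve an open strictly convex cone $\mathcal C$, and let $\mathcal C^+$ be the convex hull of the rational points of its closure. If the translates of a rational polyhedral cone $\Pi\subset\mathcal C^+$ cover $\mathcal C$, then they cover $\mathcal C^+$. With $\mathcal C=\cB(X)$ and $\Pi=\cB^e(V)\subset\cB^e(X)$, this gives $\Gamma\cdot\cB^e(V)=\cB^e(X)$. Intersect with the invariant cone $\Mov(X)$ to get the statement on $\Me(X)$. The interiors of the translates are disjoint by Lemma \ref{lem:facet}(2).
\end{proof}

\section{Products}

In this section we finish the proof of Theorem \ref{main1}. The factors need not be tiling, so we need another way to recognize the translates of $\cB(V)$.

\subsection{The family $\cX\to P$ determines $V$}

\begin{proposition}\label{pro:unique}
Let $Z$ be a projective manifold of dimension $d$, let $\zeta\colon Z\to P^\vee$ be a morphism, and let $\mathcal I=\{(z,H)\in Z\times P\mid\zeta(z)\in H\}$. If $\mathcal I$ is birational to $\cX$ over $P$, then $\zeta$ maps $Z$ birationally onto $V$.
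\end{proposition}

\begin{proof}
Assume first that $n=d-1\geq1$. We use Picard-Lefschetz theory \cite[Chapters 2 and 3]{Vo}. Let $\Lambda\subset H^n(X,\Q)$ be the lattice generated by the vanishing cycles. These cycles are conjugate up to sign, and the monodromy group is generated by the maps $v\mapsto v\pm\langle v,\delta\rangle\delta$. The local system $\Lambda_\Q$ is irreducible, with a non-degenerate intersection form. As $H^{n,0}(V)=0$, the space $\Lambda_\C$ contains $H^{n,0}(X)$, so $\Lambda$ has rank at least $2$. Consequently the dual variety $V^\vee\subset P$ is a hypersurface, around which $\Lambda_\Q$ has non-trivial local monodromy.

Let $a\colon\mathcal W\to\cX$ and $b\colon\mathcal W\to\mathcal I$ resolve the birational map. Work over an open subset of $P$ where the three families are smooth. For each of them, let $\mathbb T$ be the smallest rational sub-variation of Hodge structure of $H^n$ that contains the line $H^{n,0}$. Then $\mathbb T(\cX)=\Lambda_\Q$. A generically finite morphism between two of these families induces an injective morphism of variations, which is bijective on $H^{n,0}$. So it identifies their variations $\mathbb T$.

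\smallskip\noindent\emph{Step 1: $\zeta(Z)=V$.}
Since $\mathbb T(\mathcal I)\simeq\Lambda_\Q$, the map $\mathcal I\to P$ is not smooth over the general point of $V^\vee$. Stratify $Z$ by smooth irreducible subvarieties $S$ which are smooth over their images. If $\mathcal I\to P$ is not smooth at $(z,H)$ with $z\in S$, then $H$ is tangent to $\zeta(S)$ at $\zeta(z)$. So the hypersurface $V^\vee$ is the dual variety of some $\overline{\zeta(S)}$. By biduality $V=\overline{\zeta(S)}$. As $\dim Z=d$, we get $\zeta(Z)=V$.

\smallskip\noindent\emph{Step 2: the degree $e$ of $\zeta$ is $1$.}
Now $\zeta$ induces a morphism $\mathcal I\to\cX$. On $\Lambda_\Q$ we have $b^*\zeta^*=a^*u$, where $u$ is an automorphism of the local system which multiplies the intersection form by $e$. Since $u$ commutes with the monodromy, each vanishing cycle is an eigenvector, with the same eigenvalue $\lambda\in\Q$. So $u=\lambda\,\Id$ and $\lambda^2=e$; in particular $\lambda\in\Z$. For $v\in\Lambda$, the class $\zeta^*v=\lambda\,b_*a^*v$ is $\lambda$ times an integral class.

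A general point of $V^\vee$ is a hyperplane tangent at a general point of $V$. For $H$ nearby, the vanishing sphere $\delta$ lies in a small ball over which $\zeta$ is a covering. So it lifts to a sphere $\tilde\delta\subset\zeta^{-1}(H)$, and
\[
\langle v,\delta\rangle=\langle\zeta^*v,\tilde\delta\rangle\in\lambda\Z\qquad\text{for all }v\in\Lambda.
\]
By conjugacy this holds for every vanishing cycle. Hence the monodromy acts trivially on $\Lambda/\lambda\Lambda$, and this group is generated by one vanishing cycle. Since $\Lambda$ has rank at least $2$, we obtain $\lambda=\pm1$ and $e=1$.

\smallskip
If $d=1$, the double cover $\pi$ is branched along $V^\vee$, so Step 1 applies. Counting the points in a general fibre gives $e=1$.
\end{proof}

\subsection{Pencils}
Let $Y=Y_V\subset\cX$ be the preimage of a very general line of $P$. The projection $Y\to V$ is birational, so every class of $\cB(V)$ is big on $Y$, although it is not big on $\cX$. The next statement is a converse.

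\begin{proposition}\label{pro:pencil}
Let $D\in\cB_\eta$, and let $t$ be the smallest real number such that $L=D+t\xi$ is pseudo-effective on $\cX$. If $L|_Y$ is big, then $g\cdot D\in\cB(V)$ for some $g\in G(V)$.
\end{proposition}

\begin{proof}
Choose $m$ such that $L+m\xi$ is big. For small $\epsilon>0$, the class $\epsilon(L+m\xi)+(N-\epsilon m)\xi$ contains a big boundary $\Delta$ such that $(\cX,\Delta)$ is klt. We have $K_\cX+\Delta\sim_\R\epsilon L$. By \cite[Theorem 1.2 and Corollary 3.9.2]{BCHM}, this pair has a good minimal model $\varphi\colon\cX\dto\cX'$. Thus $\cX'$ is $\Q$-factorial, and $\varphi_*L$ is the pull-back of an ample class by a morphism $f\colon\cX'\to Z$ with connected fibres. As $L$ is not big, the general fibre $F$ has positive dimension.

\smallskip\noindent\emph{Step 1: the base locus.}
Let $M$ be the strict transform of $\pi^*|\mathcal O(1)|$ on $\cX'$, and let $M_1,\ldots,M_l$ be general members, with $l>N$. The pair $(\cX',\frac Nl\sum M_i)$ is the push-forward of a klt pair with trivial log canonical class. The two pairs are therefore crepant, and both are klt. The pair on $\cX'$ stays klt when $N$ is replaced by a slightly larger number $N'$.

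Let $B$ be a component of the base locus of $M$. Adding $\dim B$ general hyperplane sections gives a log canonical pair whose boundary components all pass through one point of $B$. The coefficients of $\Q$-Cartier boundary divisors through a log canonical point add up to at most the dimension \cite[Theorem 18.22]{Ko}. So $N'+\dim B\leq\dim\cX'=d+N-1$. In other words, $B$ has codimension $\geq N+1$ and dimension $\leq d-2$.

\smallskip\noindent\emph{Step 2: the fibres.}
We can now apply Lemma \ref{lem:restrict} with $c=N-1$. It shows that $\varphi_*L$ is big on the transform of $Y$. Hence $\dim Z\geq d$ and $\dim F\leq N-1$. Moreover $F$ misses the base locus, so $M|_F$ is a free Cartier divisor. It is big, because $NM|_F\sim_\R(\varphi_*\Delta)|_F$. The variety $F$ is klt and $K_F\sim-NM|_F$.

We argue as in the theorem of Kobayashi and Ochiai. By Kawamata-Viehweg vanishing, the polynomial $\chi(F,iM)$ vanishes at $i=-1,\ldots,-(N-1)$ and equals $1$ at $i=0$. Its degree is at most $N-1$, so it is $\binom{i+N-1}{N-1}$. Therefore $\dim F=N-1$ and $(M|_F)^{N-1}=1$. This means that $M$ maps $F$ birationally onto a hyperplane of $P$.

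\smallskip\noindent\emph{Step 3: conclusion.}
These hyperplanes define a rational map $\zeta\colon Z\dto P^\vee$, with $\dim Z=d$, and $\cX$ is birational over $P$ to the associated incidence variety. By Proposition \ref{pro:unique}, applied to a resolution, $\zeta$ is birational onto $V$. So $g=(\zeta\circ f\circ\varphi,\pi)$ is an element of $G(V)$.

The map $g\circ\varphi^{-1}$ is an open immersion outside codimension $2$, and $F$ contains a complete curve which avoids the excluded set. The image of this curve lies in a fibre of $q$, and $g_*L$ has degree $0$ on it. Thus $g_*L$ has height $0$. Finally, $L$ is the sum of an effective class and a positive multiple of the mobile system pulled back from a very ample system on $Z$. The image of this mobile system by $g$ is the pull-back of a big divisor of $V$. Hence $g\cdot D$ is big.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
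By Proposition \ref{pro:generic} and induction on $k$, Assertion (2) follows from the next statement, in which the dimensions are arbitrary.

\begin{theorem}\label{thm:product}
If $V=V_1\times V_2$, then $G(V)=G(V_1)*G(V_2)$.
\end{theorem}

In particular $G(\bbP^1\times\bbP^1)=\Z\rtimes\Z/2\Z$, which completes the list of \S\ref{par:introG}. We write $A_i$, $\cX_i$, $Y_i$, $\xi_i$ for the objects attached to $V_i$, and $D=D_1+D_2$ with $D_i\in\NS(V_i)$. The two projections give caps with $Q_i=\{D\mid D_i\notin\cB(V_i)\}$, whose groups contain $G(V_i)$.

\begin{proof}[Proof of the injectivity]
We check \eqref{eq:H}. Clearly $\partial\cB^e(V)\subset Q_1\cup Q_2$. Suppose that $D\in\cB_\eta$ has $D_i\in\partial\cB^e(V_i)$ for both $i$. General complete intersection curves in the fibres of the Iitaka fibration of a $D_i$-minimal model give a covering family of curves $C_i\subset V_i$ with $D_i\cdot C_i=0$. A very general $X$ is then covered by curves contained in the surfaces $C_1\times C_2$. The class $D$ has degree $0$ on these curves, so it is not big on $X$. This contradiction proves \eqref{eq:H}, and Proposition \ref{pro:comb}(1) applies.
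\end{proof}

The next lemma uses a degeneration to a fibre product, as in Schoen's construction.

\begin{lemma}\label{lem:schoen}
Let $D\in\cB_\eta$ be integral, and let $t\in\R$. If $D_1+t\xi_1$ is not big on $Y_1$, then $D_2-tA_2\in\cB^e(V_2)$.
\end{lemma}

\begin{proof}
Otherwise there is a covering family of curves $C\subset V_2$ with $(D_2-tA_2)\cdot C<0$ \cite{BDPP}. Take very general sections $s_1,s_2$ of $A_1$ and $u_1,u_2$ of $A_2$. The divisor $\{s_1u_1+s_2u_2=0\}\in P$ is integral, and the smooth connected variety $Y_1\times_{\bbP^1}Y_2$ maps birationally onto it. By semicontinuity of $h^0$, the class $D$ is big on this divisor, hence on the fibre product.

A general $C$ avoids $\{u_1=u_2=0\}$, so it lifts to $Y_2$ and has degree $A_2\cdot C$ over $\bbP^1$. The subvarieties $Y_1\times_{\bbP^1}C$ cover a dense subset of the fibre product. So $D$ is big on a component of a general one. On this component, $(D_1+t\xi_1)-D$ is the pull-back of a class of degree $(tA_2-D_2)\cdot C>0$ on $C$. Hence $D_1+t\xi_1$ is big on it. But the component is a finite cover of $Y_1$, a contradiction.
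\end{proof}

\begin{proof}[Proof of the surjectivity]
Let $\Gamma=G(V_1)*G(V_2)$ and $g\in G(V)$. Write $g_*A=D+s\xi$; the height $s$ is an integer $\geq0$. Choose $g$ in its coset $\Gamma g$ so that $s$ is minimal. If $D\in\cB(V)$, then $g=\Id$ by Lemma \ref{lem:facet}(2), and we are done. So suppose that $D_1$, say, is not big. By Lemma \ref{lem:facet}(3), the equivariance of \eqref{eq:res} and the minimality of $s$,
\begin{equation}\label{eq:notbig}
h\cdot D_1\notin\cB(V_1)\qquad\text{for all }h\in G(V_1).
\end{equation}

The class $A$ is big on $Y$. By Lemma \ref{lem:restrict} applied to $g$, so is $D+s\xi$. A very general fibre of $Y\to V_2$ is the total space $Y_1$ of a very general pencil on $V_1$. Hence $D_1+s\xi_1$ is big on $Y_1$; in particular $D_1$ is big on the generic member of $|A_1|$. Let $t$ be the smallest number such that $D_1+t\xi_1$ is pseudo-effective on $\cX_1$. By \eqref{eq:notbig} and Proposition \ref{pro:pencil}, this class is not big on $Y_1$. It follows that $t<s$ and, by Lemma \ref{lem:schoen}, that $D_2-tA_2$ is effective.

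The map $(x_1,x_2,H)\mapsto(x_1,H|_{V_1\times\{x_2\}})$ from $\cX$ to $\cX_1$ is dominant and defined in codimension one. It pulls $\xi_1$ back to $A_2+\xi$. Therefore
\[
D+t\xi=\bigl(D_1+t(A_2+\xi)\bigr)+(D_2-tA_2)
\]
is pseudo-effective on $\cX$. Its image by $g_*^{-1}$ is $A+(t-s)\xi$, whose height is negative. This contradicts Lemma \ref{lem:facet}(1).
\end{proof}

\section{Conic fibrations}

From now on $d\geq4$ and $X\in P$ is very general. We compare the minimal model programs of $V$ and $X$, and deduce Theorem \ref{main3}. Note that $\Mov(V)\subset\Mov(X)$, because $\Mov(V)$ is generated by finitely many mobile systems and $X$ is general.

\subsection{Minimal models of $V$}
Let $D\in\cB^e(V)$. Run a $D$-minimal model program with scaling of $A$. It gives a birational contraction $\varphi\colon V\dto V'$, and a morphism $V'\to T$ with connected fibres such that $D'=\varphi_*D$ is the pull-back of an ample class. Only finitely many such maps occur \cite{HK}. Let $X'$ be the normalization of the strict transform of $X$.

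\begin{lemma}\label{lem:mmp}
At least one of the following holds.
\begin{enumerate}
\item[(a)] The map $\varphi$ contracts a divisor $E$ which is covered by lines. This divisor is obtained by blowing up a subvariety of codimension $2$ of $V'$, along which $V'$ is generically smooth.
\item[(b)] The map $X\dto X'$ is a birational contraction. If $D\in\cB(X)$, then $\dim T\geq d-1$. If $D$ is rational and interior to $\Mov(X)$, then $D\in\Mov(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each contracted ray is $D$-negative and $(D+\tau A)$-trivial for some $\tau>0$, so it is $K$-negative. Hence $V'$ is terminal, and smooth in codimension $2$. Let $P'$ be the strict transform of $P$. The mobile pairs $(V,P)$ and $(V',P')$ have trivial log canonical classes, so they are crepant.

Suppose that $P'$ has a base component $B$ of codimension $2$, with multiplicity $\mu\geq1$. The divisor $E$ obtained by blowing up $B$ has discrepancy $1-\mu\leq0$. Divisors which are exceptional over $V$ have positive discrepancy for $(V,P)$. So $E$ is a divisor of $V$, and $\mu=1$. The fibres of $E\to B$ then have degree $1$ in $V\subset P^\vee$. This is case (a).

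Otherwise Lemma \ref{lem:restrict} applies with $c=1$, and gives the first two claims of (b). For the third, write $D=\varphi^*D'+R$ with $R$ effective and exceptional, and let $m$ be sufficiently divisible. Every section of $mD$ on $X$ defines a section of $mD'$ on $X'$. On a common resolution of $V$ and $V'$, the pull-back of $\varphi^*D'$ dominates that of the nef divisor $D'$, by the negativity lemma. So this section comes from a section of $m\varphi^*D'$ on $X$. In other words $mR|_X$ is a fixed part of $|mD|_X|$. If $D$ is interior to $\Mov(X)$, we get $R|_X=0$. As $X$ is ample, $R=0$ and $D\in\Mov(V)$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
A contracted divisor is fixed, so the hypothesis excludes case (a). Let $D\in\partial\cB^e(V)\cap\cB(X)$. By (b), the general fibre of $V'\to T$ is a curve. It lies in the open set where $\varphi^{-1}$ is an open immersion. So $V\dto T$ is a conic fibration, and $D$ has degree $0$ on its general fibre. Any covering family of curves of $D$-degree $0$ is contracted by $V\dto T$, so no other conic fibration has this property.

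Every conic fibration is obtained in this way, from the pull-back of an ample class of its base. Hence they are finite in number, and their caps satisfy \eqref{eq:H}. Conics are tiling, with group $\Z/2\Z$, so Proposition \ref{pro:comb} gives $\Bir(X)\simeq\UC(r)$ and two fundamental domains. The last claim of (b) and the density of rational classes give $\Mov(X)\cap\cB^e(V)=\Mov(V)$. \qed

\section{Toric Fano manifolds}

This section proves Theorem \ref{main2}. Thus $V$ is toric, and we put
\[
\Pi=\Mov(X)\cap\cB^e(V).
\]

\subsection{Vertices and polygons}\label{par:polygons}
Each vertex $v$ determines an invariant divisor $D_v$, and $Z_v=X\cap D_v$ is smooth and irreducible. A class is written $D=\sum b_vD_v$, where $(b_v)$ is unique up to a linear function of $v$. A \textbf{positive relation} is a non-trivial relation $\sum a_vv=0$ with all $a_v\geq0$; its \textbf{$D$-degree} is $\sum a_vb_v$. The class $D$ is effective (resp.\ big) on $V$ if and only if all these degrees are non-negative (resp.\ positive). For $D\in\cB^e(V)$, let $S(D)$ be the union of the supports of the positive relations of $D$-degree $0$. If all $b_v$ are $\geq0$, they vanish on $S(D)$.

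Two vertices are \textbf{neighbours} if they span a two-dimensional cone of the fan. We recall three facts on smooth Fano polytopes \cite{Bat,Cas}.
\begin{itemize}
\item[(T1)] Two distinct vertices fail to be neighbours if and only if their sum is $0$ or a vertex.
\item[(T2)] Let $z=x+y$ be a relation between vertices. Then $x$ and $y$ are neighbours of $z$, and every other neighbour $s$ of $z$ is a neighbour of $x$ and $y$. The divisor $D_z$ is a $\bbP^1$-bundle, with fibres of $A$-degree $1$, over a toric manifold $B$. The rays of $B$ are the images of these other neighbours $s$ modulo $\R x+\R y$.
\item[(T3)] If $x+y=z$ and $x+w=v$ are relations between vertices and $y\neq w$, then $w=-z$.
\end{itemize}
The last one is due to Casagrande, and follows from the first two. Indeed $w$ is not a neighbour of $x$, so by (T2) it is neither $z$ nor a neighbour of $z$. If $w\neq-z$, then $u=z+w=y+v$ is a vertex. Applying (T2) to $u=z+w$, $u=y+v$ and $v=x+w$ in turn, we see that $z$ is a neighbour of $u$, of $v$ and of $w$. This is a contradiction.

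The only lattice points in the convex hull of the vertices are the vertices and the origin. So a polygon of $V$ is the vertex set of a toric del Pezzo surface $F$. By (T1), the fan of $F$ is a subfan of the fan of $V$. Thus $V$ contains the product of $F$ and a torus as an open subset, and has a fibration with fibre $F$. The polygons counted by $r_4$, $r_5$, $r_6$ correspond to $\mathbb F_1$ and to the surfaces of degree $7$ and $6$. In the same way, a pair $\{z,-z\}$ gives a conic fibration.

If a pentagon or a hexagon contains $\pm z$, it contains a vertex $v$ such that $z+v$ is a vertex. By (T3), the plane $\R z+\R v$ depends only on $z$. So \emph{a pair $\{z,-z\}$ lies in at most one pentagon or hexagon.}

\subsection{Movable classes}
For a relation $z=x+y$ between vertices, the \textbf{excess} of $D$ is $\theta=b_z-b_x-b_y$. It depends only on the class $D$.

\begin{lemma}\label{lem:excess}
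Let $D\in\Mov(X)$ and $z=x+y$. One can choose the coefficients of $D$ so that $b_x=b_y=0$, $b_z=\theta$, and $b_s\geq\theta$ for every neighbour $s\neq x,y$ of $z$.
\end{lemma}

\begin{proof}
Start with $b_x=b_y=0$. The class $D|_{Z_z}$ is pseudo-effective, and $D_z|_{Z_z}=K_{Z_z}$ by adjunction on $X$. By (T2), the map $Z_z\to B$ is birational. Let $B_s$ be the invariant divisors of $B$. Pushing forward, we find that
\[
\theta K_B+\sum_sb_sB_s=\sum_s(b_s-\theta)B_s
\]
is pseudo-effective. Its coefficients therefore become non-negative after adding a linear function which vanishes at $x$ and $y$.
\end{proof}

\begin{lemma}\label{lem:plane}
If $D\in\Pi\setminus\Mov(V)$, then $D\in\cB(X)$ and $S(D)$ lies in a plane.
\end{lemma}

\begin{proof}
For small $\epsilon>0$, the class $D+\epsilon A$ is interior to $\Pi$ and is not in $\Mov(V)$. Nearby rational classes are thus in case (a) of Lemma \ref{lem:mmp}. All the maps are toric, so $E=D_z$ with $z=x+y$. Since $E$ is contracted, these classes have positive excess for such a relation. The excess of $A$ is $-1$ and the relations are finite in number. Hence $D$ has excess $\theta\geq\epsilon>0$ for some relation $z=x+y$.

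Choose the coefficients as in Lemma \ref{lem:excess}, and put $L=\R x+\R y$. Let $v\neq z$ be a vertex which is not a neighbour of $z$.

Assume that $v\in L$. The only neighbours of $z$ in $L$ are $x$ and $y$, so $z+v\in\{0,x,y\}$ by (T1) and (T2). Then $v$ appears in a positive relation supported in $\{v,x,y\}$, and $b_v\geq0$.

Assume that $v\notin L$. Then $u=z+v$ is a neighbour of $z$, so $b_u\geq\theta$. By (T2), $x$ and $y$ are neighbours of $u$. Let $\nu$ be the excess of $D$ for $u=z+v$, and let $(b'_w)$ be the coefficients given by Lemma \ref{lem:excess} for this relation. Then
\[
-\theta=b'_x+b'_y-b'_z\geq2\nu.
\]
Hence $\nu<0$, and $b_v=b_u-\theta-\nu>0$.

So all the coefficients of $D$ are non-negative, and they are positive at $z$ and outside $L$. This shows that $S(D)\subset L$. Consider the map from $X$ to the torus of $B$ defined by the characters vanishing on $L$. Its generic fibre is a curve, and $Z_z$ dominates the base. Moreover these characters are units outside the divisors $Z_v$ with $v\notin L$. It follows that $Z_z+\sum_{v\notin L}Z_v$ is big on $X$, and so is $D$.
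\end{proof}

\subsection{The group}

\begin{proof}[Proof of Assertions (1) and (2) of Theorem \ref{main2}]
Take the caps of the first kind given by the pentagons, the hexagons, and the pairs counted by $r_2$. Add the caps of the second kind given by the polygons counted by $r_4$. Attach to a cap of the first kind its set of vertices. Attach to a cap of the second kind the triple $\{x,y,-x-y\}$, which supports the relation corresponding to $\ell$. A class $D\in\cB^e(V)$ lies in the set $Q$ of a cap if and only if some positive relation is supported both in the attached set and in $S(D)$.

Let $D\in\partial\cB^e(V)\cap\cB(X)$. We first show that the non-empty set $S(D)$ lies in a plane. Write $D=\sum b_vD_v$ with $b_v\geq0$. The negative part of the divisorial Zariski decomposition of $D|_X$ \cite{Na} is at most $\sum b_vZ_v$. So the positive part $D^+$ lies in $\Pi\cap\cB(X)$, and $S(D)\subset S(D^+)$. If $D^+\notin\Mov(V)$, apply Lemma \ref{lem:plane}. If $D^+\in\Mov(V)$, its minimal model program contracts no divisor. Lemma \ref{lem:mmp}(b) then shows that the polytope of $D^+$ has dimension $\geq d-1$. This polytope lies in a translate of $S(D^+)^\perp$, so $S(D^+)$ spans a line.

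If $S(D)=\{z,-z\}$, then $D$ lies in exactly one cap by \S\ref{par:polygons}.

Otherwise $S(D)$ generates a plane as a convex cone, so it lies in a polygon, with surface $F$. As $D$ is big on $X$, it has positive degree on the curve $X\cap F$. Hence $S(D)$ is a proper subset of the polygon, which excludes $F=\bbP^2$ and $F=\bbP^1\times\bbP^1$. If $F=\mathbb F_1$, then $S(D)$ is the attached triple, and $D$ lies in this cap only. If the polygon is a pentagon or a hexagon, $D$ lies in its cap. Any other cap containing $D$ would share a pair $\{z,-z\}$ with this polygon, which is impossible.

So \eqref{eq:H} holds. By \S\ref{par:low}, the fibres of the caps of the first kind are tiling, and the groups of the caps are the factors in Assertion (1). Proposition \ref{pro:comb} and Theorem \ref{main1}(1) conclude the proof.
\end{proof}

\subsection{The movable cone}
Proposition \ref{pro:comb} also shows that $\Pi$ is a fundamental domain on $\Me(X)$. It remains to see that it is rational polyhedral.

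We use the following consequences of \cite[Corollaries 1.1.5 and 1.4.2]{BCHM}. A minimal model program with scaling terminates for any big class on a minimal model of $X$. The nef cones of the marked minimal models cover $\Mov(X)\cap\cB(X)$. Locally in $\cB(X)$, these cones are finite in number and rational polyhedral. Near the other classes we use Shokurov's argument with lengths of extremal rays.

\begin{proof}[Proof of Assertion (3)]
Let $\mathcal N$ be the set of those cones ${\rm Nef}(X')\cap\cB^e(V)$, for marked minimal models $X'$, which have non-empty interior. Their union contains the interior of $\Pi$. Let $\Sigma$ be a compact affine slice of $\cB^e(V)$, and let $\mathcal E$ be the set of extremal points of all the $\mathcal C\cap\Sigma$ with $\mathcal C\in\mathcal N$. It suffices to prove that $\mathcal E$ is finite. Indeed, $\mathcal N$ is then a finite set of polyhedral cones with union $\Pi$. These cones are rational, because each of their facets either lies in $\partial\cB^e(V)$ or meets $\cB(X)$.

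Suppose that $D_0\in\Pi\cap\Sigma$ is an accumulation point of $\mathcal E$. It is not big on $X$, so $D_0\in\Mov(V)$ by Lemma \ref{lem:plane}. Thus $D_0$ is nef on a small modification $V'$ of $V$. By Lemma \ref{lem:mmp}(b) and the genericity of $X$, the normalized strict transform $X_0$ is isomorphic to $X$ in codimension one. All its divisor classes come from $V'$, so it is $\Q$-factorial, and it is a minimal model of $X$. The nef cone of $V'$ is rational polyhedral. So $D_0=\sum\lambda_iM_i$, with $\lambda_i>0$ and $M_i$ nef and Cartier on $X_0$. Rescale $\Sigma$ and $D_0$ so that each $E\in\Sigma$ is represented by a klt boundary on $X_0$, and put $m=2\dim X/\min\lambda_i$.

The points
\[
p_E=\frac12\left(D_0+\frac{E+mD_0}{1+m}\right),\qquad E\in\Sigma,
\]
fill a neighbourhood of $D_0$ in the polytope $\Sigma$. Assume that $p_E$ is interior to $\mathcal C={\rm Nef}(X')\cap\cB^e(V)$. Then $E+mD_0$ is big; run its minimal model program on $X_0$. The first contracted ray is $(K+E)$-negative, so it contains a curve $C$ with $E\cdot C\geq-2\dim X$ \cite{Ka1}. As $(E+mD_0)\cdot C<0$, the choice of $m$ forces $M_i\cdot C=0$ for all $i$. Hence the $M_i$ stay nef and Cartier, the boundary $E$ stays klt, and the same argument applies at every step.

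The program is thus $D_0$-trivial, and it is also a minimal model program for $p_E$. Since $p_E$ is ample on $X'$, it ends with $X'$. So both $D_0$ and $E+mD_0$ lie in $\mathcal C$. By continuity, every point $p\in\mathcal C\cap\Sigma$ close to $D_0$ is the midpoint of the segment $[D_0,2p-D_0]\subset\mathcal C$. The neighbourhood does not depend on $\mathcal C$, and it contains no point of $\mathcal E$ other than $D_0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Assertion (4)]
A polygon counted by $r_4$ contains a pair $\{z,-z\}$. So, by Assertion (1), $\Bir(X)$ is finite exactly when $r_2\leq1$ and $r_4=r_5=r_6=0$. If $X$ is a Mori dream space, $\Bir(X)$ acts faithfully on the rational polyhedral cone $\cB^e(X)$, so it is finite.

Conversely, let $\Bir(X)$ be finite. By the previous proof, $\Mov(X)$ is the union of finitely many rational polyhedral nef cones of minimal models. A rational class in such a cone is semi-ample if it is big, by the base point free theorem. Otherwise, by Lemma \ref{lem:plane}, it is a translate of a class in $\Mov(V)$. It is then semi-ample on one minimal model, hence on every minimal model on which it is nef. So $X$ is a Mori dream space.
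\end{proof}

\subsection{A question}\label{par:question}
In Theorems \ref{main2} and \ref{main3}, $\Bir(X)$ is generated by groups attached to fibrations of $V$. This fails in general. Let $V\subset\bbP^4\times\bbP^4$ be a general intersection of four divisors of bidegree $(1,1)$. Its two extremal contractions are divisorial, so it has no fibration over a base of positive dimension. Yet $\Bir(X)\simeq\Z$, by \cite[Theorem 1.1]{HSY} and Theorem \ref{main1}(1).

\begin{question}
Which freely indecomposable groups occur as free factors of the groups $G(V)$?
\end{question}

\end{document}
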